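# Coulomb Drag of Edge Excitations in the Chern–Simons Theory at All Ratios of Width to Wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low frequency spectrum of a fractional quantum Hall bar in the bosonic Chern–Simons Landau–Ginzburg theory with hard walls and Coulomb interaction. At small wave number $k$ the linearized equations have exactly two low frequency modes, for every width $W$ of at least two magnetic lengths and every value of $kW$. Their dispersion law is found in closed form in terms of three static coefficients. The error is proved to be $O(k^3\ln^4k)$, uniformly in $W$. The law contains explicit corrections of order $1/W$ to the line charge description of the drag, which require no additional parameters. In a neutral bar the two long wavelength frequencies are real at any current. The dispersion of a well separated edge has no term of order $k|k|$.

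---

A quantum Hall liquid has a gap in its interior, and its slow dynamics takes place at the boundary [1,2]. In a bar the unscreened Coulomb force couples the two boundaries, so that a charge wave on one of them drags a wave along the other. This mixing is known from classical electrodynamics [3] and from the Luttinger model [4–6]. In that model the edges act as line charges a distance $W$ apart, with a coupling proportional to the Bessel function $K_0(kW)$.

Orgad and Levit [7] derived the drag from the Chern–Simons Landau–Ginzburg (CSLG) theory [8], which treats the bulk and the edges together. They joined two numerically determined edge profiles and worked to first order in $k$ in the window $l\ll W\ll k^{-1}$, where $l$ is the magnetic length. For general $kW$ they later used the line charge coupling [9]. Subsequent CSLG studies obtained the Luttinger model as a low energy limit [10], treated smooth confinement to first order in $k$ [11], and examined a single edge under other boundary conditions [12]. To our knowledge none of these works bounds the neglected terms, excludes further slow modes, or finds how the polarization of the bulk changes the drag.

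In this paper we settle these questions for the model of Ref. [7]. We first show that the static problem is convex, which gives the state of the bar without joining separate edges. We then introduce a $2\times2$ response matrix and find that it obeys a closed differential equation in $k$, up to a controlled remainder. Finally we reduce the linearized (RPA) equations to this matrix. The outcome is the dispersion law (10)–(13), which holds on both sides of the crossover at $kW\sim1$.

We use the units of Ref. [7], in which $l$, the cyclotron frequency and the bulk density are all unity. After the phase and the statistical potential are eliminated, the mean field equations read

$$
\partial_xv_y-\partial_yv_x=1-\rho,\qquad \partial_tv_i+\partial_i\mu=-\epsilon_{ij}\rho v_j,\qquad \partial_t\rho+\partial_i(\rho v_i)=0, \tag{1}
$$

$$
\mu=\frac{v_i^2}{2}-\frac{\nabla^2\sqrt\rho}{2\sqrt\rho}+g(\rho-1)+\lambda\int\frac{\rho(\mathbf r')-1}{|\mathbf r-\mathbf r'|}\,d^2r' . \tag{2}
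$$

Here $g=1+\lambda_s>0$ is the contact coupling and $\lambda=\nu e^2/2\pi\epsilon l\hbar\omega_c\ge0$ is the Coulomb coupling. The liquid and its neutralizing background occupy $0<x<W$, and the condensate vanishes on the walls.

Consider first static states with $v_x=0$, $v_y=v(x)$ and $\rho=\psi^2(x)>0$ inside the bar, so that $v'=1-\rho$. We label them by

$$
q_1=v(0),\qquad q_2=-v(W),\qquad s=q_1+q_2=\int(\rho-1)\,dx .
$$

In a wide bar $q_i$ is the excess charge on edge $i$, denoted by $-x_i$ in Ref. [7]. Throughout we assume

$$
W\ge2,\qquad W+s\ge1,\qquad |q_i|\le\bar q,
$$

with $\bar q$ arbitrary. **The symbols $\lesssim$ and $O(\cdot)$ involve constants which depend only on $g,\lambda,\bar q$, and not on $W$ or $k$**, unless stated otherwise. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing.

Omitting a term which depends only on $s$ and on the length of the bar, the energy per unit length is

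$$
E=\frac12\int\left[\psi'^2+\rho v^2+g(\rho-1)^2\right]dx-\lambda\iint\ln|x-x'|\,[\rho(x)-1][\rho(x')-1]\,dx\,dx' . \tag{3}
$$

The kinetic term appears to be cubic, but the relation $\rho=1-v'$ gives

$$
\int\rho v^2dx=\int v^2dx+\tfrac13(q_1^3+q_2^3). \tag{4}
$$

The term $\int(\sqrt\rho)'^2$ is convex in $\rho$ [13], and the kernel $-\ln|x-x'|$ is positive on neutral distributions. Hence $E$ is a strictly convex functional of $v$ at fixed $q_1,q_2$. Its Euler–Lagrange equation is

$$
\psi''=2P\psi,\qquad P'=g\rho'+\Phi'+v,\qquad \Phi(x)=-2\lambda\int\ln|x-x'|\,[\rho(x')-1]\,dx' . \tag{5}
$$

This is the static form $\mu'=-\rho v$ of Eq. (1). There is therefore at most one static state.

To prove existence, and to obtain bounds independent of $W$, choose a comparison profile $\rho_*$ with the given $q_i$ for which $\|\psi_*'\|$, $\|v_*\|$ and $\|\rho_*-1\|$ are $O(1)$. For large $W$ take $\rho_*=1$ outside two zones of bounded length which carry the charges $q_i$. For bounded $W$ take $\rho_*\propto\sin^2(\pi x/W)$. The field $\Phi'$ is a multiple of the Hilbert transform of $\rho-1$, so $\|\Phi'\|\le2\pi\lambda\|\rho-1\|$. By convexity, the Coulomb energy of $\rho$ exceeds that of $\rho_*$ by at least $\int\Phi_*'(v-v_*)$. Thus

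$$
E[\rho]-E[\rho_*]\ge\tfrac12\left(\|\psi'\|^2+\|v\|^2+g\|\rho-1\|^2\right)-O(1+\|v\|).
$$

Minimizing sequences are consequently bounded in $H^1_0$, and a minimizer $\psi\ge0$ exists. It solves Eq. (5) and so is positive inside the bar. It obeys

$$
\|\psi'\|+\|\rho'\|+\|\rho-1\|+\|v\|+\sup(\rho+|v|)\lesssim1,\qquad \psi(x)\gtrsim\min(1,x,W-x). \tag{6}
$$

The first bound follows from the energy inequality and the Sobolev inequality. It implies $\|P'\|\lesssim1$. Together with $W+s\ge1$, it also implies that within a bounded distance of any point there is an interval of length $\gtrsim1$ on which $\psi\gtrsim1$. Integrating $\psi''=2P\psi$ against a bump on this interval bounds $P$ there, and hence everywhere. Harnack's inequality then gives $\psi\gtrsim1$ at any fixed distance from the walls. Near a wall the same equation with bounded $P$ makes $\psi$ comparable to a linear function, which completes the proof of (6).

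At fixed $q_i$ the second variation of $E$ with respect to $\psi$ is strictly positive and is a compact perturbation of $\|\delta\psi'\|^2$. By the implicit function theorem the minimum $E(q_1,q_2)$ is smooth. Its first derivatives are the values $\mu_1,\mu_2$ of $\mu$ on the two walls, and the current is $I=\mu_1-\mu_2$. In a neutral bar the cubic term of Eq. (4) vanishes, so $E(q,-q)$ is strictly convex and grows at least quadratically. Each value of the current thus belongs to exactly one neutral state. The only static input needed below is the symmetric matrix

$$
H_{ij}=\frac{\partial^2E}{\partial q_i\partial q_j}=\frac{\partial\mu_i}{\partial q_j}.
$$

We now linearize, taking $(\delta\rho,\delta v_y,\delta v_x)=(n,u,iw)e^{i(ky-\omega t)}$ with $0<k\le\frac12$ and $c=\omega/k$. Negative $k$ follows by complex conjugation. The RPA equations are

$$
n+u'+kw=0,\qquad \rho w=k\,[Sn+(v-c)u],\qquad (\rho w)'+k\,[\rho u+(v-c)n]=0 . \tag{7}
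$$

The $x$ component of the Euler equation follows from these three. The positive operator $S=S_{\rm loc}+U$ is given by

$$
\langle n,S_{\rm loc}n\rangle=\int\left\{\frac\rho4\left[\left(\frac n\rho\right)'\right]^2+\left(g+\frac{k^2}{4\rho}\right)n^2\right\}dx,\qquad U=2\pi\lambda D^{-1/2},\quad D=k^2-\partial_x^2 . \tag{8}
$$

Here $D^{-1/2}$ acts on the whole line, so that $U$ has the kernel $2\lambda K_0(k|x-x'|)$. A mode is a nonzero solution in the finite energy space $\mathcal X$. This space consists of the triples $z=(n,u,w)$ which obey the first equation of (7) and have $n/\psi\in H_0^1$ and $\psi u,\psi w\in L^2$.

To state the result, let $\gamma$ be Euler's constant and put

$$
\begin{gathered}
\xi=kW,\qquad K_j=K_j(\xi),\qquad L=\ln\frac{2e^{-\gamma}}k,\qquad \Lambda=1+\lambda\ln\frac1k,\\
\Theta=H_{12}+2\lambda\ln W,\qquad \Gamma=\tfrac12(H_{11}+H_{22}-s)+2\lambda L .
\end{gathered} \tag{9}
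$$

Define the symmetric matrix $C$ by

$$
\begin{aligned}
C_{ii}&=H_{ii}+2\lambda L-\frac{4\lambda}W\left[(1-\xi K_1)\Theta+\lambda\left(1-\xi^2K_1^2+\xi^2K_0^2\right)\right],\\
C_{12}&=\Theta+2\lambda K_0-\frac{4\lambda}W\left[(1-\xi K_1)\Gamma+2\lambda\left(K_0+\ln W-L\right)\right],
\end{aligned} \tag{10}
$$

and set

$$
V=\tfrac12(C_{11}-C_{22}),\qquad A_\pm=\tfrac12(C_{11}+C_{22})\pm C_{12}. \tag{11}
$$

We will prove the following three statements.

**(i)** *There are $k_0,\omega_0>0$, depending only on $g,\lambda,\bar q$, such that for $k\le k_0$ the complex disc $|\omega|<\omega_0$ contains exactly two eigenfrequencies, counted with multiplicity. Both satisfy*

$$
(\omega/k-V)^2=A_+A_-+O(k^2\Lambda^4). \tag{12}
$$

**(ii)** *Suppose that $A_\pm\ge A_0>0$, and allow $k_0$ and the constants to depend on $A_0$. Then the two frequencies are real and simple, and*

$$
\omega_\pm=k\left(V\pm\sqrt{A_+A_-}\right)+O(k^3\Lambda^4),\qquad 
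\beta=\frac{\sqrt{A_-}-\sqrt{A_+}}{\sqrt{A_-}+\sqrt{A_+}}+O(k^2\Lambda^4). \tag{13}
$$

*Here $\beta$ is the ratio of the edge charge amplitudes, $a_2/a_1$ in the mode $\omega_+$ and $a_1/a_2$ in the mode $\omega_-$. The hypothesis holds for small $k$, with $A_0\gtrsim1$, whenever $s\ge0$. This includes the neutral bar at any current. For $\lambda>0$ it holds for either sign of $s$ once $W$ and $1/k$ are large enough.*

**(iii)** *Up to $O(W^{-2}\ln^5W)$, uniformly in $k$, the coefficient $H_{12}$ drops out of Eq. (10):*

$$
\begin{aligned}
C_{ii}&=H_{ii}-\frac{4\lambda^2}{W}+2\lambda L+4\lambda^2k^2W\left(K_1^2-K_0^2\right),\\
C_{12}&=2\lambda K_0+4\lambda kK_1\Gamma-\frac{8\lambda^2}WK_0 .
\end{aligned} \tag{14}
$$

Our method rests on an auxiliary problem which does not contain the frequency. Given a real vector $a=(a_1,a_2)$, solve

$$
Dh+n=0,\qquad h=Sn,\qquad h'(0)=-a_1,\qquad h'(W)=a_2 \tag{15}
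$$

on $(0,W)$, and define the matrix $G$ by $Ga=(h(0),h(W))$. Equivalently $h=\mathcal G\sigma$, where $\sigma=a_1\delta_0+a_2\delta_W$ and $\mathcal G$ is the Neumann Green function of the positive operator $D+S^{-1}$. Write $\|h\|_D^2=\|h'\|^2+k^2\|h\|^2$. For any finite combination $\sigma$ of point sources in $[0,W]$,

$$
\langle\sigma,\mathcal G\sigma\rangle=\|h\|_D^2+\langle n,Sn\rangle=\min_{n_1+u_1'+kw_1=\sigma}\left\{\|u_1\|^2+\|w_1\|^2+\langle n_1,Sn_1\rangle\right\}. \tag{16}
$$

The trial functions are extended by zero outside the bar. The minimum is attained at $(n,-h',kh)$, as one sees by pairing the constraint with $h$ and using the Schwarz inequality.

For $\sigma=\delta_x$ take $w_1=0$, and let $n_1$ be a bump of unit mass near $x$, at a distance at least $\frac12$ from the walls. By Eq. (6) this gives $\mathcal G(x,x)\lesssim\Lambda$. Positivity then gives $|\mathcal G(x,x')|\lesssim\Lambda$. For $|a|=1$ we conclude that

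$$
\sup|h|\lesssim\Lambda,\qquad 1\lesssim a\cdot Ga=\|h\|_D^2+\langle n,Sn\rangle\lesssim\Lambda . \tag{17}
$$

The lower bound holds because $u=-h'$ has the boundary values $a_1,-a_2$, while $\|u\|^2+\|u'\|^2\lesssim a\cdot Ga$. We shall also use Hardy's inequality

$$
\int_0^1\eta^2dx\le4\int_0^1x^2\eta'^2dx\qquad\text{when }\eta(1)=0 .
$$

Applied to $n/\rho$ with a cutoff, it shows that $\int n^2/\rho\lesssim\langle n,S_{\rm loc}n\rangle$.

The limit of $G$ as $k\to0$ at fixed $W$ is set by the static problem. Let $Q={\rm diag}(q_1,q_2)$. By Eqs. (3) and (4), $a\cdot(H-Q)a$ is the minimum in Eq. (16) taken with $k=0$, $w_1=0$ and the kernel $-2\lambda\ln|x-x'|$. For $k>0$ the kernel differs from this one by $2\lambda L+O(k^2\ln k)$, where in this paragraph the constants may depend on $W$.

The restriction to $w_1=0$ costs only $O(k\Lambda^2)$. To see this, let $n_0$ be a fixed bump of unit mass and replace the minimizer $(n,u,w)$ by

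$$
\Big(n+kn_0\textstyle\int w,\quad u+k\int_0^x\left(w-n_0\int w\right),\quad0\Big),
$$

which satisfies the same constraint. With $w_1=0$ the total charge is $a_1+a_2$, so the constant part of the kernel contributes $2\lambda L(a_1+a_2)^2$. Therefore

$$
G-G^0\to0\quad(k\to0),\qquad G^0_{ii}=H_{ii}-q_i+2\lambda L,\qquad G^0_{12}=\Theta+2\lambda K_0 . \tag{18}
$$

The central step is to follow $G$ away from this limit. Differentiating $\mathcal G=(D+S^{-1})^{-1}$ gives, for $|a|=1$,

$$
k\partial_k(a\cdot Ga)=-2k^2\|h\|^2-k^2\langle n,UD^{-1}n\rangle+\frac{k^2}2\int\frac{n^2}\rho\,dx . \tag{19}
$$

The last term is $O(k^2\Lambda)$. In a wide bar $h$ extends a distance $1/k$ from the edge, so the first term can be of order $k$. We show that this contribution cancels against part of the second term.

Extend $h$ and $n$ by zero. Equation (15) then becomes $n=\sigma+D\zeta$ on the whole line, where

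$$
\zeta=\zeta_0-h,\qquad \zeta_0=\tfrac12\left[h(0)\,{\rm sgn}(x)\,e^{-k|x|}-h(W)\,{\rm sgn}(x-W)\,e^{-k|x-W|}\right].
$$

The jumps of $\zeta_0$ and $h$ cancel, so $\zeta\in H^1(\mathbb R)$. Let $\varphi=U\sigma$ be the potential of the two line charges. Then

$$
\langle n,UD^{-1}n\rangle=\langle\sigma,UD^{-1}\sigma\rangle+2\langle\varphi,\zeta_0\rangle-2\langle\varphi,h\rangle+\langle\zeta,UD\zeta\rangle .
$$

The kernel of $k^2UD^{-1}=-k\partial_kU$ is $2\lambda k|x|K_1(k|x|)$, and its derivative is $-2\lambda k^2xK_0(k|x|)$. Since $D\zeta_0=-h(0)\delta_0'+h(W)\delta_W'$, the first two terms are explicit. Equation (19) becomes

$$
\begin{aligned}
k\partial_k(a\cdot Ga)={}&-2\lambda\left(a_1^2+a_2^2+2\xi K_1a_1a_2\right)-4\lambda k^2WK_0\left[a_2h(0)+a_1h(W)\right]\\
&-k^2(2X+Y)+O(k^2\Lambda),
\end{aligned} \tag{20}
$$

with

$$
X=\int_0^Wh(h-\varphi)\,dx,\qquad Y=\langle\zeta,UD\zeta\rangle\ge0 .
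$$

We claim that $|X|+Y\lesssim\Lambda^3$. Let $\chi$ be the piecewise linear cutoff which is $1$ on $[1,W-1]$ and $0$ outside $[\frac12,W-\frac12]$. For $j=0,1$ put $\tau_j=\chi(h-j\varphi)$. By Eq. (17), $\|\tau_j\|_D+\sup|\tau_j|\lesssim\Lambda$. Testing $h=Sn$ with $\tau_j$ gives

$$
\int\chi(h-j\varphi)(h-\varphi)\,dx=\langle\tau_j,UD\zeta\rangle+\langle\tau_j,S_{\rm loc}n\rangle . \tag{21}
$$

The last term is $O(\Lambda^{3/2})$. For its contact part, use $\int\tau_jn=-\int(\tau_j'h'+k^2\tau_jh)$. For the other two parts, use the Schwarz inequality with Eqs. (6) and (17), noting that $\rho\gtrsim1$ on the support of $\chi$.

In the remaining term write $\tau_j=r_j-\zeta$, where

$$
r_j=\zeta_0-(1-\chi)h-j\chi\varphi .
$$

This function is continuous, and it involves the unknown $h$ only within unit distance of the walls. Equation (17) and the explicit forms of $\zeta_0$ and $\varphi$ give

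$$
\|r_j'\|_{L^1}+k\|r_j\|_{L^1}+\|r_j\|_D\lesssim\Lambda .
$$

Its Fourier transform therefore obeys $|\hat r_j(\kappa)|\lesssim\Lambda(\kappa^2+k^2)^{-1/2}$. Using this bound for $|\kappa|<1$ and the bound on $\|r_j\|_D$ for $|\kappa|>1$, we find

$$
\langle r_j,UDr_j\rangle=\lambda\int(\kappa^2+k^2)^{1/2}|\hat r_j|^2d\kappa\lesssim\Lambda^3 .
$$

The right side of Eq. (21) is thus $-Y+O(\Lambda^{3/2}Y^{1/2}+\Lambda^{3/2})$. For $j=1$ the left side is nonnegative, which forces $Y\lesssim\Lambda^3$. For $j=0$ the left side is $X+O(\Lambda^2)$, and the claim follows.

Since $(h(0),h(W))=Ga$, Eq. (20) is now a closed system:

$$
\begin{aligned}
k\partial_kG_{ii}&=-2\lambda-\frac{4\lambda}W\xi^2K_0\,G_{12}+O(k^2\Lambda^3),\\
k\partial_kG_{12}&=-2\lambda\xi K_1-\frac{2\lambda}W\xi^2K_0\,(G_{11}+G_{22})+O(k^2\Lambda^3).
\end{aligned} \tag{22}
$$

The first term in each line is the corresponding element of $k\partial_kG^0$. Because $\xi^2K_0/W\lesssim k$, integration from the limit (18) gives

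$$
G=G^0+O(k\Lambda). \tag{23}
$$

We may therefore replace $G$ by $G^0$ on the right side of Eq. (22) without enlarging the remainder. The integrals which are left follow from

$$
\begin{aligned}
k\partial_k\left[(1-\xi K_1)\Theta+\lambda(1-\xi^2K_1^2+\xi^2K_0^2)\right]&=\xi^2K_0\,(\Theta+2\lambda K_0),\\
k\partial_k\left[(1-\xi K_1)\Gamma+2\lambda(K_0+\ln W-L)\right]&=\xi^2K_0\,\Gamma .
\end{aligned}
$$

Both square brackets vanish as $k\to0$. We arrive at

$$
Q+G=C+O(k^2\Lambda^3),\qquad 0<k\le\tfrac12, \tag{24}
$$

with $C$ given by Eq. (10). Equations (17) and (23) at $k=\frac12$ also show that $H_{ii}$ and $\Theta$ are $O(1)$.

We return to the dynamics. If $w$ is eliminated by the first equation of (7), the other two are the conditions for a stationary point of

$$
T(z,z)=\int\left[\rho(u^2+w^2)+2(v-c)nu\right]dx+\langle n,Sn\rangle . \tag{25}
$$

Compactly supported $(n,u)$ are dense in $\mathcal X$. The modes are therefore exactly the null vectors of the symmetric bilinear form $T$. We reduce this form to two dimensions by the Feshbach–Schur method [14].

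Since $\rho$ vanishes on the walls, the energy does not control the boundary values of $u$, and we must first regularize them. Define

$$
\eta(x)=\int_x^1w\quad(x<1),\qquad \eta(x)=-\int_{W-1}^xw\quad(x>W-1),
$$

with $\eta=0$ in between, and put $\tilde u=u-k\eta$. Then $\tilde u'=-n$ in the two edge zones and $\tilde u'=-n-kw$ between them. Equip $\mathcal X$ with the norm

$$
\|z\|_{\mathcal X}^2=\|\tilde u\|^2+\|\psi w\|^2+\langle n,Sn\rangle .
$$

Hardy's inequality and Eq. (6) give $\|\eta\|+\|u\|+\|\tilde u\|_{H^1}\lesssim\|z\|_{\mathcal X}$. The edge charge amplitudes of $z$ are defined as $\tilde u(0)$ and $-\tilde u(W)$. Insert $u=\tilde u+k\eta$ in Eq. (25) and integrate $-(v-c)(|\tilde u|^2)'$ by parts, using $v'=1-\rho$. The result is

$$
T(z,\bar z)=\|z\|_{\mathcal X}^2+(q_1-c)|\tilde u(0)|^2+(q_2+c)|\tilde u(W)|^2+O(k+|\omega|)\,\|z\|_{\mathcal X}^2 . \tag{26}
$$

Let $\mathcal X_0$ be the subspace on which both amplitudes vanish. For small $k_0$ and $\omega_0$, and $|\omega|\le\omega_0$, we have ${\rm Re}\,T(z,\bar z)\ge\frac12\|z\|_{\mathcal X}^2$ on $\mathcal X_0$. The form is thus invertible there, with a uniformly bounded inverse which is analytic in $c$.

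As a complement to $\mathcal X_0$ take the vectors $z_a=(n,-h',kh)$ built from Eq. (15). Their amplitudes are $a+O(k^2\Lambda|a|)$. Let $z_1=(n_1,u_1,w_1)$ have $u_1\in H^1$; such vectors are dense both in $\mathcal X$ and in $\mathcal X_0$. Using $\langle n_1,Sn\rangle=-\int(u_1'+kw_1)h$ and integrating by parts, we obtain

$$
T(z_a,z_1)=\big[fu_1\big]_0^W+k\int fw_1\,dx-k^2\int(v-c)hu_1\,dx,\qquad f=(\rho-1)h+(v-c)h' . \tag{27}
$$

On the walls $-(f(0),f(W))=(Q+G-c\sigma_z)a$, where $\sigma_z={\rm diag}(1,-1)$. For $z_1=z_b$, with $|a|=|b|=1$, one more integration by parts gives

$$
T(z_a,z_b)=b\cdot(Q+G-c\sigma_z)a+k^2\left\{2\int v\,(h_ah_b)'dx-\big[(v+c)h_ah_b\big]_0^W\right\}. \tag{28}
$$

By Eqs. (6) and (17) the expression in braces is $O((1+|c|)\Lambda^2)$.

For $z_1\in\mathcal X_0$ we have instead $u_1(0)=k\int_0^1w_1$ and $u_1(W)=-k\int_{W-1}^Ww_1$. The boundary term in Eq. (27) then replaces $f$ by $f-f(0)$ in the left edge zone and by $f-f(W)$ in the right one. These differences vanish on the walls, which compensates for the weight $\psi$ in the norm of $w_1$. Indeed

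$$
f'=\rho'h+(v-c)(n+k^2h),\qquad \|f\|+\|f'\|\lesssim\Lambda^{1/2}(\Lambda+|c|),
$$

and Hardy's inequality in the form $\|(f-f(0))/x\|_{L^2(0,1)}\le2\|f'\|$ applies, together with its mirror image. The last term of Eq. (27) is bounded using $k\|h\|\lesssim\Lambda^{1/2}$. Hence

$$
|T(z_a,z_1)|\lesssim k\Lambda^{1/2}(\Lambda+|c|)\,\|z_1\|_{\mathcal X},\qquad z_1\in\mathcal X_0 . \tag{29}
$$

Write a general vector as $z_a+z_0$ with $z_0\in\mathcal X_0$, and solve for $z_0$. Its elimination changes Eq. (28) by a term of second order in the bound (29). With Eq. (24), the RPA problem in the disc $|\omega|\le\omega_0$ becomes *equivalent* to

$$
M(c)a=0,\qquad M(c)=C-c\sigma_z+\Delta(c),\qquad |\Delta(c)|\lesssim k^2\Lambda(\Lambda+|c|)^2 . \tag{30}
$$

The matrix $M$ is analytic in $c$ and real for real $c$. By multiplicity we mean the order of a zero of $\det M$.

Statements (i) and (ii) now follow. We have $|C|\lesssim\Lambda$. When $|c|$ lies between a large multiple of $\Lambda$ and $\omega_0/k$, we also have $|\Delta|\lesssim k\Lambda|c|$, so that $|C+\Delta|\le|c|/2$ for small $k$. The determinant has no zeros in this annulus. By the argument principle it has exactly two inside it, as does $\det(-c\sigma_z)$. In the inner region

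$$
\det M=A_+A_--(c-V)^2+O(k^2\Lambda^4),
$$

which proves (i).

If $A_\pm\ge A_0$, the points $V\pm\sqrt{A_+A_-}$ are real and at least $2A_0$ apart. By Rouché's theorem a disc of radius $O(k^2\Lambda^4)$ about each contains exactly one zero. That zero is real, since nonreal zeros occur in conjugate pairs. The second row of Eq. (30) for $\omega_+$, and the first row for $\omega_-$, give $\beta$, because at the two points

$$
C_{22}+c_+=C_{11}-c_-=\tfrac12\left(\sqrt{A_+}+\sqrt{A_-}\right)^2,\qquad C_{12}=\tfrac12(A_+-A_-).
$$

It remains to check the hypothesis of (ii). By Eq. (24),

$$
A_\pm=\tfrac s2+\tfrac12(1,\pm1)\cdot G\,(1,\pm1)+O(k^2\Lambda^3).
$$

For $s\ge0$ the lower bound in Eq. (17) gives $A_\pm\gtrsim1$ at small $k$. For any $s$, Eq. (23) gives

$$
A_\pm\ge2\lambda(L-K_0)-O(1)\ge2\lambda\ln\min(W,1/k)-O(1).
$$

This completes (ii).

For (iii) we show that $G_{12}$ is exponentially small at large $\xi$, using the exponential weights of Combes and Thomas [15]. Take $a=(1,0)$, multiply Eq. (15) by $e^{kx}h$ and integrate. With $\tilde h=e^{kx/2}h$ this yields

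$$
\|\tilde h'\|^2+\tfrac34k^2\|\tilde h\|^2+\langle e^{kx}n,Sn\rangle=G_{11}\lesssim\Lambda .
$$

Express the third term through $e^{kx/2}n$. Its local part is that of Eq. (8) with $k^2$ replaced by $\frac34k^2$. Its Coulomb part has the Fourier symbol $2\pi\lambda\,{\rm Re}\,[(\kappa+ik/2)^2+k^2]^{-1/2}\ge0$. The term is therefore nonnegative, and for $\xi\ge1$ the Sobolev inequality gives

$$
|G_{12}|=e^{-\xi/2}|\tilde h(W)|\lesssim(\Lambda/k)^{1/2}e^{-\xi/2}.
$$

For large $W$ evaluate Eq. (24) at $k=6\ln W/W$. There $G_{12}$, $K_0$ and $K_1$ are all negligible on the scale $W^{-2}$, and we obtain a relation among the static coefficients:

$$
\Theta=\frac{2\lambda}W\left(H_{11}+H_{22}-s+4\lambda\ln W\right)+O(W^{-2}\ln^5W). \tag{31}
$$

For bounded $W$ this holds trivially. Substituting it in Eq. (10) gives Eq. (14) and proves (iii).

The earlier formulas are the leading terms of Eq. (14). Keeping only $C_{ii}=H_{ii}+2\lambda L$ and $C_{12}=2\lambda K_0$ gives the line charge dispersion of Refs. [6,9]. If in addition $K_0$ is replaced by its small argument form, and $H_{ii}$ by the single edge quantity $-\partial\tilde\mu_i/\partial x_i$, one recovers Eq. (11) of Ref. [7].

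The other terms have a simple interpretation. The term $4\lambda kK_1\Gamma$ is the change of $2\lambda K_0(kW)$ when each line charge moves inward by a distance $\Gamma$. This distance is fixed by the same coefficients as the velocities. The $k$ dependent terms in $\lambda^2$ describe the polarization of the liquid between the edges. At $kW\sim1$ and $\lambda>0$ the correction to the coupling is of order $W^{-1}\ln W$, while the error is of order $W^{-2}$ times a power of $\ln W$. All corrections to $C_{11}$ and $C_{22}$ are equal, so the drift velocity $V=\frac12(H_{11}-H_{22})$ is independent of the wavelength to this accuracy.

Letting $W\to\infty$ at fixed $k$ in Eqs. (13) and (14), each edge has a speed equal to $2\lambda L$ plus a constant independent of $k$, with an error $O(k^2\Lambda^4)$. The frequency therefore has no term in $k|k|$, although the individual terms of Eq. (19) would suggest one. Such a Benjamin–Ono term was proposed for Laughlin edges on the basis of a different hydrodynamics [16], and numerical studies have not supported it [17]. For $\lambda=0$, Eq. (13) gives a linear law with an error $O(k^3)$. The factor $1+kl$ in Eq. (5) of Ref. [7] thus has no counterpart in the bar, however wide it is.

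These results concern the linearized mean field theory at long wavelengths. The three numbers $H_{ij}$ must still be found from the convex problem (3), and we have not evaluated the constants in the error bounds. We make no claim about stability at wavelengths comparable to $l$, or against the entry of vortices, which is expected at large edge charge [11].

---

[1] B. I. Halperin, Phys. Rev. B **25**, 2185 (1982).

[2] X. G. Wen, Int. J. Mod. Phys. B **6**, 1711 (1992).

[3] V. A. Volkov and S. A. Mikhailov, Sov. Phys. JETP **67**, 1639 (1988).

[4] X. G. Wen, Phys. Rev. B **44**, 5708 (1991).

[5] Y. Oreg and A. M. Finkel'stein, Phys. Rev. Lett. **74**, 3668 (1995).

[6] U. Zülicke and A. H. MacDonald, cond-mat/9607176.

[7] D. Orgad and S. Levit, Phys. Rev. B **53**, 7964 (1996). Equation numbers refer to the preprint, cond-mat/9507026.

[8] S. C. Zhang, T. H. Hansson and S. Kivelson, Phys. Rev. Lett. **62**, 82 (1989).

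[9] D. Orgad and S. Levit, cond-mat/9601041.

[10] D. Orgad, Phys. Rev. Lett. **79**, 475 (1997).

[11] J. M. Leinaas and S. Viefers, cond-mat/9712009.

[12] G. M. Monteiro, V. P. Nair and S. Ganeshan, arXiv:2203.06516; G. M. Monteiro and S. Ganeshan, arXiv:2303.05669 and arXiv:2410.01730.

[13] R. Benguria, H. Brezis and E. H. Lieb, Commun. Math. Phys. **79**, 167 (1981).

[14] H. Feshbach, Ann. Phys. (N.Y.) **5**, 357 (1958).

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] P. Wiegmann, Phys. Rev. Lett. **108**, 206810 (2012).

[17] R. Fern, R. Bondesan and S. H. Simon, arXiv:1805.04108; A. Nardin and I. Carusotto, arXiv:2203.02539.
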